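\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{{\sf H}}
\newcommand{\HZ}{{\sf HZ}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\op}{{\lhd}}
\newcommand{\cl}{{\rhd}}
\newcommand{\vac}{{\circ}}
\newcommand{\bl}{{\square}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{cond}{Cond}

\begin{document}

\begin{center}
\Large\bf Markovianity of the invariant distribution of probabilistic cellular automata on the line: universality and undecidability
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask which probabilistic cellular automata (PCA) on $\Z$ with two neighbours have an invariant distribution that is a Markov chain of some finite order. When the order is prescribed, the answer is a finite system of algebraic conditions. We prove that no such answer exists when it is not. On a fixed alphabet, every computable union of real algebraic sets is the set of Markovian parameters of an affine family of ergodic positive rate PCA. Up to projection, the sets that occur are exactly the computable unions of semi-algebraic sets. In particular Markovianity is undecidable, and there is a segment of PCA on which it holds if and only if the parameter is rational.

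Undecidability and universality also hold for hidden Markov and matrix product laws, for two colours with a larger neighbourhood, and for nearest-neighbour particle systems. The proofs rest on a class of PCA whose invariant distribution has a closed product form.\\
{\sf Keywords:} Probabilistic cellular automata, invariant distribution, matrix ansatz, undecidability.\\
{\sf AMS classification:} Primary 37B15, 60K35; Secondary 03D35, 60J10, 14P10.
\end{abstract}

\section{Introduction}

{\bf Foreword.} {\sf Colour the cells of $\Z$ with finitely many colours and update them in parallel: cell $i$ takes colour $c$ with probability $T_{(a,b),c}$, where $a$ and $b$ are the current colours of cells $i$ and $i+1$. The invariant distributions of this PCA can seldom be computed. The main exception occurs when one of them, read from left to right, is a Markov chain. This is what makes it possible to count directed animals by means of a gas \cite{Dhar,MBM}. One would therefore like to have the list of all the matrices $T$ with this property.

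For two colours and chains of order one, the list consists of three hypersurfaces \cite{BGM}. Casse and Marckert \cite{CM} obtained the list on every finite alphabet for a zigzag made of two consecutive lines, and left open the case of the line itself. Grouping the cells by $m$ turns a chain of order $m$ into a chain of order one and preserves the number of neighbours. Their programme thus leads to the following question: for which $T$ is the invariant distribution a Markov chain of \emph{some} finite order, or more generally a hidden Markov chain or a finite product of matrices?

We determine how complicated the answer is. The set of these $T$ contains, as an affine section, any computable union of algebraic sets (Theorem \ref{theo:main}), and for Markov chains this is optimal up to projection (Theorem \ref{theo:proj}). Hence, on large enough alphabets, neither a finite list of algebraic conditions nor an algorithm can recognise these PCA.}

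\centerline{------------------------------}

Let $E$ be a finite set of colours; we write $E_\kappa=\{0,\dots,\kappa\}$. A \emph{transition matrix} (TM) is an array $T=(T_{(a,b),c})_{a,b,c\in E}$ of non-negative numbers with $\sum_cT_{(a,b),c}=1$. The associated PCA is the Markov chain $(S(\cdot,t))_{t\ge0}$ in which, given $S(\cdot,t)=x$, the variables $S(i,t+1)$ are independent and equal to $c$ with probability $T_{(x_i,x_{i+1}),c}$. PCA with other finite neighbourhoods are defined in the same way. A PCA has \emph{positive rates} if all its transition probabilities are positive. It is \emph{ergodic} if its law at time $t$ converges weakly to a limit that does not depend on the initial law. This limit is then its only invariant distribution, and it is shift invariant.

\paragraph{Notation.} An \emph{affine family} is a map $s\mapsto T_s$ from $[0,1]^d$ to the TM on a given alphabet, whose entries are polynomials of degree at most one with rational coefficients. A sequence is \emph{computable} if an algorithm outputs its $j$th term on input $j$. Semi-algebraic sets are given by finite Boolean combinations of polynomial inequalities with integer coefficients. We write $\langle f\rangle$ for the mean of $f$ under the uniform law. Densities are always taken with respect to the uniform law.

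\subsection{The structures}

As in \cite{CM}, a TM acts on the line $\HH=\Z$ and on the cylinder $\HH(L)=\Z/L\Z$. The horizontal zigzag $\HZ$ is the union of two consecutive lines of the space-time diagram. We regard its colouring as the sequence of pairs $(S(i,0),S(i,1))$, $i\in\Z$.

\subsection{Markovianity on each structure}

A shift invariant law $\mu$ on $E^\Z$ is a \emph{Markov chain (MC) of order $m$} if the conditional law of $x_0$ given $(x_i)_{i<0}$ depends only on $x_{-m},\dots,x_{-1}$. On $\HZ$ we apply this definition to the sequence of pairs. A law on $E^{\HH(L)}$ is a \emph{cyclic MC of order $m$} if it is proportional to $\prod_iM(x_i,\dots,x_{i+m})$ for some function $M\geq0$.

We call $\mu$ a \emph{matrix product law} (MPL) if there are complex square matrices $(A_c)_{c\in E}$ of finite size, a row $u$ and a column $v$ such that
\begin{equation}\label{eq:MPL}
\mu(x_1,\dots,x_n)=u\,A_{x_1}\cdots A_{x_n}\,v\qquad\text{for all }n\geq1,\ x_1,\dots,x_n\in E .
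\end{equation}
A MC of finite order is a MPL. So is its image under any map applied cell by cell, that is, any hidden Markov chain.

The \emph{Markov locus} of an affine family is the set of $s$ such that $T_s$ has an invariant MC of finite order on $\HH$.

\subsection{References and contributions}

\subsubsection{Prescribed order. Known results}

Besides \cite{BGM,CM}, criteria for invariant product measures or MC have been given by Mairesse \& Marcovici \cite{MM}, by Casse \cite{Casse} on general alphabets, and by Fredes \& Marckert \cite{FM} for particle systems in continuous time. On the line, an argument of Piatetski-Shapiro \cite[Chapter 16]{Toom} reduces the invariance of a given MC to finitely many equations. In all these results the order is fixed in advance, and the resulting conditions are semi-algebraic (see Lemma \ref{lem:fixed}).

\subsubsection{Matrix products and undecidability. Known results}

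Matrix products are a standard way of solving particle systems since Derrida \& al. \cite{DEHP}; see the survey \cite{BE}. For the open exclusion process, the matrices can be taken finite on a countable union of explicit hypersurfaces \cite{MS}.

The work closest to ours is that of Marcovici \& Taati \cite{MT}. They prove that in dimension at least two it is undecidable whether a positive rate PCA has an invariant product measure, and they recall that in dimension one this property has a finite characterisation. Other known undecidability results concern different questions, such as ergodicity \cite{Toom,BMM} or the positivity of a given matrix product \cite{KGE}. To our knowledge, no undecidability result was known for the existence of a Markovian or matrix product invariant distribution on the line.

We use several classical tools: cells split into two halves \cite{Mar}, expansions in products of centred functions, which underlie duality with signs \cite{HS}, and self-synchronising words \cite{Gil}.

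\subsubsection{Content}

Section \ref{sec:main} states the main results. Section \ref{sec:cone} introduces the \emph{cone matrices} and gives their invariant distribution. Section \ref{sec:ext} deals with two colours and with continuous time. The three structures are compared in Section \ref{sec:vs}, and the longer proofs are gathered in Section \ref{sec:proofs}.

The alphabets and neighbourhoods that we obtain are fixed but large, and we have not tried to reduce them. Our results say nothing about small alphabets with two neighbours. In particular, they do not touch the open problem of the ergodicity of all positive rate PCA with two colours and two neighbours.

\section{Algebraic criteria for Markovianity, and their limits}

\subsection{Classical facts}

\begin{lem}\label{lem:noise}
Consider a PCA on $\Z$ in which each cell has $\nu$ neighbours and all transition probabilities are at least $(1-\eta)/|E|$. If $\nu\eta<1$, it is ergodic.
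\end{lem}
\begin{proof}
Each update can be realised by first tossing a coin: with probability $1-\eta$, the new colour is drawn uniformly without reading the neighbours. Run two initial configurations with the same randomness. They can differ at $(i,t)$ only if all $t$ coins fail along one of the $\nu^t$ backward paths from $(i,t)$. This has probability at most $(\nu\eta)^t$.
\end{proof}

\begin{lem}\label{lem:fixed}
The set of TM on $E_\kappa$ having an invariant MC of order $m\ge1$ is semi-algebraic, and a description of it can be computed from $(\kappa,m)$.
\end{lem}
\begin{proof}
Such a MC is given by a kernel $M(a,x)$, where $a\in E_\kappa^m$ and $x\in E_\kappa$, and by a stationary law $\rho$ on $E_\kappa^m$. It satisfies \eqref{eq:MPL} with $u=\rho$, $v=\ind$, and $A_x$ the matrix whose entry from $a=(a_1,\dots,a_m)$ to $(a_2,\dots,a_m,x)$ is $M(a,x)$. Its image under $T$ has the same form, with $A_y$ replaced by the matrix whose entry from $a$ to $(a_2,\dots,a_m,x)$ is $M(a,x)T_{(a_m,x),y}$, for every $x$.

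The difference of the two laws is therefore of the form $u'A'_{x_1}\cdots A'_{x_n}v'$, with matrices of size $D=2(\kappa+1)^m$. The span of the rows $u'A'_{x_1}\cdots A'_{x_k}$, $k\le n$, increases strictly with $n$ until it becomes constant. So it suffices to test the words of length less than $D$. Finally, eliminate $(\rho,M)$ by the effective Tarski--Seidenberg theorem \cite{BPR}.
\end{proof}

We will also use the following consequence of the Perron--Frobenius theorem: if $M>0$, the cyclic MC of order $m$ with weight $M$ converges locally, as $L\to\infty$, to a MC of order $m$.

\subsection{Markovianity of the invariant distribution on $\HH$: universality}\label{sec:main}

\begin{theo}\label{theo:main}
For every $d\geq1$ there is an integer $\kappa_d$ with the following property. Let $\kappa\geq\kappa_d$ and let $(P_j)_{j\geq1}$ be a computable sequence in $\Z[s_1,\dots,s_d]$. There is an affine family $(T_s)_{s\in[0,1]^d}$ of ergodic positive rate TM on $E_\kappa$ such that, for every $s$, the following are equivalent:
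\begin{enumerate}[(i)]\itemsep0em
\item the invariant distribution of $T_s$ is a MC of finite order;
\item the invariant distribution of $T_s$ is a MPL;
\item $P_j(s)=0$ for some $j\geq1$.
\end{enumerate}
\end{theo}

The proof is given in Section \ref{sec:pmain}. It shows that the family can be taken arbitrarily close to a TM that ignores its neighbours. The phenomenon is thus unrelated to phase transitions.

\begin{cor}\label{cor:main}
Fix $\kappa\geq\kappa_1$ and consider positive rate TM on $E_\kappa$.
\begin{enumerate}[(a)]\itemsep0em
\item There is a segment $(T_s)_{s\in[0,1]}$ whose Markov locus is $\Q\cap[0,1]$. Hence the TM having an invariant MC of finite order do not form a semi-algebraic set.
\item No algorithm decides whether a TM with rational entries has an invariant MC of finite order. The same holds for hidden Markov chains and for MPL.
\item Among the rational TM having an invariant MC of finite order, the least such order is not bounded by any computable function of the TM.
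\end{enumerate}
\end{cor}
\begin{proof}
For (a), let $P_j$ range over the polynomials $qs-p$ with $q\geq1$, and note that $\Q\cap[0,1]$ is not semi-algebraic. For (b), take $P_j=n_js-1$, where $(n_j)$ is a computable enumeration of a non-recursive set $K$ of positive integers. Then $T_{1/n}$ has any one of the three properties iff $n\in K$. A computable bound in (c) would, with Lemma \ref{lem:fixed}, contradict (b).
\end{proof}

With one auxiliary parameter, Theorem \ref{theo:main} becomes a characterisation. It is analogous to the description of recursively enumerable sets of integers as projections of solution sets of polynomial equations \cite{Mat}.

\begin{theo}\label{theo:proj}
A set $S\subset[0,1]^d$ is the union of a computable sequence of semi-algebraic sets iff it is the projection, on the first $d$ coordinates, of the Markov locus of an affine family of positive rate TM indexed by $[0,1]^{d+1}$.
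\end{theo}
\begin{proof}
By Lemma \ref{lem:fixed} and the Tarski--Seidenberg theorem, such a projection is the union over $m$ of a computable sequence of semi-algebraic sets.

Conversely, a semi-algebraic set can be written effectively as a finite union of sets $\{g=0\}\cap U$, where $g$ is a polynomial and $U$ is defined by strict inequalities. The open set $U$ is the union of the closed balls with rational centre $c$ and rational radius $r\le1$ that it contains, and containment is decidable \cite{BPR}. For each such ball, consider
\[g(s)^2+\big(r^2-|s-c|^2-u\big)^2 .\]
Its zeros $(s,u)\in[0,1]^{d+1}$ project onto the zeros of $g$ that lie in the ball and in $[0,1]^d$. Clear denominators, list all these polynomials (inserting the constant $1$ to keep the list infinite), and apply Theorem \ref{theo:main}.
\end{proof}

\subsection{Cone matrices: complete solution}\label{sec:cone}

Let $\Sigma=\Sigma_\op\sqcup\Sigma_0\sqcup\Sigma_\cl$ be a set of $h$ \emph{letters}, called opening, inner and closing respectively. Let $\vac$ be one more symbol, the \emph{vacuum}. A \emph{half-colour} is an element of $\Omega=\Sigma\times\{-1,1\}$, that is, a letter and a \emph{spin}. A colour is a pair $c=(c^-,c^+)\in E=\Omega^2$. Define functions on $\Omega$ by
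\[e_\vac=e^*_\vac=1,\qquad e_\alpha(\beta,\sigma)=\sigma\ind_{\beta=\alpha},\qquad e^*_\alpha=h\,e_\alpha\qquad(\alpha\in\Sigma).\]
They satisfy
\begin{equation}\label{eq:bi}
\langle e^*_\alpha e_\beta\rangle=\ind_{\alpha=\beta}\qquad\text{for }\alpha,\beta\in\Sigma\cup\{\vac\}.
\end{equation}
A \emph{table} is an array of real numbers $R(\alpha\beta\to\alpha'\beta')$, indexed by $\alpha,\beta\in\Sigma\cup\{\vac\}$ and $\alpha',\beta'\in\Sigma$. Its non-zero entries are called \emph{rules}, and $\|R\|$ is the sum of their absolute values. Let $\varepsilon>0$. We impose two conditions.

\begin{cond}\label{c1}
Every rule is of one of the four types
\[\vac\,\vac\to\Sigma_\op\Sigma_\cl,\qquad \vac\,\Sigma_\op\to\Sigma_\op\Sigma_0,\qquad\Sigma_0\Sigma_0\to\Sigma_0\Sigma_0,\qquad\Sigma_\cl\,\vac\to\Sigma_0\Sigma_\cl .\]
\end{cond}
\begin{cond}\label{c2}
$\varepsilon h^2\|R\|<1/2$.
\end{cond}

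The \emph{cone matrix} associated with $(R,\varepsilon)$ is
\begin{equation}\label{eq:T}
T_{(a,b),c}=\frac1{|E|}\Big(1+\varepsilon\sum_{\alpha,\beta,\alpha',\beta'}R(\alpha\beta\to\alpha'\beta')\,e^*_\alpha(a^+)\,e^*_\beta(b^-)\,e_{\alpha'}(c^-)\,e_{\beta'}(c^+)\Big).
\end{equation}
Its rows sum to $1$ because $\langle e_{\alpha'}\rangle=0$. By {\bf Cond} \ref{c2} and Lemma \ref{lem:noise}, it has positive rates and is ergodic.

For $n\geq1$ let $W_n=\Sigma_\op\Sigma_0^{2n-2}\Sigma_\cl$, a set of words of length $2n$. Let $W_0$ consist of the empty word, and set $\psi_0=1$. Define $\psi_{n+1}:W_{n+1}\to\mathbb R$ by
\begin{equation}\label{eq:psi}
\psi_{n+1}(w')=\sum_{w\in W_n}\psi_n(w)\prod_{i=0}^n\varepsilon R(w_{2i}w_{2i+1}\to w'_{2i+1}w'_{2i+2}),\qquad w_0=w_{2n+1}=\vac .
\end{equation}
In words, a vacuum symbol is added at each end of $w$, the result is cut into pairs, and each pair is rewritten by a rule. If $\psi_n=0$, then all later $\psi$'s vanish. By induction,
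\begin{equation}\label{eq:decay}
\sum_w|\psi_n(w)|\le(\varepsilon\|R\|)^{n(n+1)/2}\le2^{-n(n+1)/2}.
\end{equation}
For $n\geq1$ set
\[\Psi_n(x_1,\dots,x_n)=\sum_{w\in W_n}\psi_n(w)\prod_{i=1}^ne_{w_{2i-1}}(x_i^-)\,e_{w_{2i}}(x_i^+),\]
so that $|\Psi_n|<1$. A \emph{segment} $I$ is given by a first cell and a length $|I|\geq1$, which is at most $L$ on $\HH(L)$. We write $\Psi_I(x)$ for $\Psi_{|I|}$ evaluated on the colours of $I$.

\begin{theo}\label{theo:cone}
Let $T$ be a cone matrix. Its invariant distribution $\mu$ on $\HH$ is given by
\begin{equation}\label{eq:mu}
\mu(x_1,\dots,x_n)=|E|^{-n}\prod_{I\subset\{1,\dots,n\}}\big(1+\Psi_I(x)\big),
\end{equation}
the product being over segments. Its invariant distribution on $\HH(L)$ is $\mu_L(x)=|E|^{-L}\prod_I(1+\Psi_I(x))$. Moreover:
\begin{enumerate}[(a)]\itemsep0em
\item $\mu$ is a MC of order $m$ iff $\psi_{m+2}=0$;
\item $\mu$ is a MPL iff $\psi_n=0$ for some $n$.
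\end{enumerate}
\end{theo}

\begin{rem}
The entries of $R$ may have any sign, so the terms of \eqref{eq:psi} can cancel. We will use \eqref{eq:psi} to run a computation whose branches add up to $P_1(s)\cdots P_j(s)$. The computation stops, and the memory of $\mu$ becomes finite, exactly when this product vanishes. The noise does not corrupt the computation: it only multiplies $\psi_n$ by a known positive factor.
\end{rem}

\subsection{Two colours, and continuous time}\label{sec:ext}

A \emph{nearest-neighbour particle system} is a translation invariant Markov process on $E^\Z$ in which single cells, and pairs of neighbouring cells, jump at rates that depend only on their own old and new colours. We say that it has positive rates if all the jumps of a single cell have positive rate. Affine families and ergodicity are defined as before.

\begin{theo}\label{theo:ext}
Let $d\geq1$. The conclusion of Theorem \ref{theo:main} holds, for every computable sequence $(P_j)$, with the TM on $E_\kappa$ replaced by either of the following:
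\begin{enumerate}[(a)]\itemsep0em
\item PCA with two colours and neighbourhood $(i-r,\dots,i+r)$, where $r$ depends only on $d$;
\item nearest-neighbour particle systems, on a set of colours that depends only on $d$.
\end{enumerate}
\end{theo}

Statements (a) and (b) of Corollary \ref{cor:main} follow in both settings, with the same proof. In particular, the existence of a finite-dimensional matrix ansatz for a one-dimensional particle system is undecidable.

\section{Markovianity on $\HH$ vs $\HH(L)$ vs $\HZ$}\label{sec:vs}

For chains of order one, the conditions for Markovianity differ from one structure to another \cite{CM}. For cone matrices and chains of finite order they coincide. Since the families built for $\kappa=\kappa_d$ consist of cone matrices, Theorem \ref{theo:main} transfers to the cylinders and to the zigzag.

\paragraph{Between $\HH$ and $\HH(L)$.}
\begin{pro}
Let $T$ be a cone matrix and let $L\geq2m+2$. Then $\mu_L$ is a cyclic MC of order $m$ iff $\mu$ is a MC of order $m$.
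\end{pro}
\begin{proof}
If $\psi_{m+2}=0$, the formula for $\mu_L$ is that of a cyclic MC of order $m$. Otherwise, choose $x$ with $z=\Psi_I(x)\neq0$, where $I=\{1,\dots,m+2\}$. Let $x'$, $x''$ and $x'''$ be obtained by reversing the spin of $x_1^-$, that of $x_{m+2}^+$, and both. For these four configurations, $\Psi_J=0$ for every other segment $J$ meeting $I$ (Lemma \ref{lem:step}(a)). Hence
\[\frac{\mu_L(x)\mu_L(x''')}{\mu_L(x')\mu_L(x'')}=\frac{(1+z)^2}{(1-z)^2}\ne1 .\]
For a cyclic MC of order $m$ this ratio is $1$, since no window of $m+1$ consecutive cells contains both $1$ and $m+2$.
\end{proof}

\paragraph{Between $\HH$ and $\HZ$.}
\begin{pro}
Let $T$ be a cone matrix. The stationary law on $\HZ$ is a MC of finite order iff $\mu$ is.
\end{pro}
\begin{proof}
Let $\mu$ be a MC of order $m\geq1$ with kernel $M$. For $n\geq m$, the probability of the pairs $(a_i,b_i)_{1\le i\le n}$ is
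\[\mu(a_1,\dots,a_n)\prod_{i<n}T_{(a_i,a_{i+1}),b_i}\ \sum_aM\big((a_{n-m+1},\dots,a_n),a\big)T_{(a_n,a),b_n}.\]
The ratio of these expressions for $n+1$ and $n$ depends only on the last $m+1$ pairs. Conversely, if the pairs form a MC of finite order, then $\mu$ is a hidden Markov chain, and Theorem \ref{theo:cone} applies.
\end{proof}

\section{Proofs of Theorems \ref{theo:cone}, \ref{theo:main} and \ref{theo:ext}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{theo:cone}}\label{sec:pcone}

We first work on $\HH(L)$. For $t\geq0$ let
\begin{equation}\label{eq:F}
F_t=\sum_{\mathcal I}\prod_{I\in\mathcal I}\Psi_I ,
\end{equation}
where $\mathcal I$ ranges over the families of pairwise disjoint segments of length at most $t$. The empty family contributes $1$.

\begin{lem}\label{lem:step}
(a) If $I\neq J$ intersect, then $\Psi_I\Psi_J=0$. Hence $F_t=\prod_{|I|\le t}(1+\Psi_I)$.\\
(b) Started from the uniform law, the PCA has density $F_t$ at time $t$.
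\end{lem}
\begin{proof}
(a) If $\Psi_I(x)\neq0$, the letters of $x$ on $I$ form a word of $W_{|I|}$. When two segments intersect, the first cell of one of them lies in the other. A word of $W_n$ has only one opening letter, so both segments start at the same cell. Both end at the first closing letter, so they are equal.

(b) We have $F_0=1$. One step transforms $F_t$ into
\[G(y)=\Big\langle F_t(x)\prod_i|E|\,T_{(x_i,x_{i+1}),y_i}\Big\rangle_x .\]
Expand $F_t$ as a sum over families $\mathcal I$ and over a word for each segment. Each term is a product of functions $e_\alpha$, one per half-cell, with $\alpha=\vac$ outside the segments. The factor of index $i$ depends on $x$ only through $(x_i^+,x_{i+1}^-)$. These pairs partition the half-cells, so the mean factorises over $i$. By \eqref{eq:bi}, if the pair carries the symbols $\alpha\beta$, its factor is
\begin{equation}\label{eq:gate}
\ind_{\alpha=\beta=\vac}+\varepsilon\sum_{\alpha',\beta'}R(\alpha\beta\to\alpha'\beta')\,e_{\alpha'}(y_i^-)\,e_{\beta'}(y_i^+).
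\end{equation}
If a segment begins just after the end of a segment (itself, when its length is $L$), some pair carries a closing letter followed by an opening letter. The term then vanishes by {\bf Cond} \ref{c1}.

Otherwise, a segment $\{l,\dots,r\}$ involves the indices $i=l-1,\dots,r$, and these sets of indices are disjoint for different segments. Summing over its word, \eqref{eq:psi} and \eqref{eq:gate} give $\Psi_{\{l-1,\dots,r\}}(y)$. Each remaining index carries $\vac\vac$ and gives $1+\Psi_{\{i\}}(y)$.

Expand these last factors. We obtain every family of disjoint segments of length at most $t+1$ exactly once: $\mathcal I$ is recovered by deleting the first cell of each segment. Thus $G=F_{t+1}$.
\end{proof}

Since $F_t$ is constant for $t\geq L$, and a positive rate PCA on $\HH(L)$ has a unique invariant law, the formula for $\mu_L$ follows.

Let $\Lambda=\{1,\dots,n\}$ with $n<L$. Averaging \eqref{eq:F} over a cell outside $\Lambda$ cancels all the families that cover this cell. The marginal density on $\Lambda$ is therefore \eqref{eq:F} restricted to the segments contained in $\Lambda$. When $L>n+t$, this is also the marginal at time $t$ of the PCA on $\Z$. Letting $t\to\infty$ gives \eqref{eq:mu}.

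\emph{Proof of (a).} By \eqref{eq:mu},
\[\mu(x_n\mid x_1,\dots,x_{n-1})=|E|^{-1}\prod_{i=1}^n\big(1+\Psi_{\{i,\dots,n\}}(x)\big).\]
If $\psi_{m+2}=0$, this depends only on $x_{n-m},\dots,x_n$. Otherwise take $n=m+2$ and $x$ with $z=\Psi_n(x)\neq0$. Reversing the spin of $x_1^-$ changes the conditional probability from $(1+z)/|E|$ to $(1-z)/|E|$, so $\mu$ is not of order $m$.

\emph{Proof of (b).} One implication follows from (a). For the other, set $f_{\alpha\beta}(c)=e^*_\alpha(c^-)e^*_\beta(c^+)$. A word of $W_n$ is not a concatenation of shorter words of the same kind. So \eqref{eq:bi} and the expansion \eqref{eq:F} give
\begin{equation}\label{eq:coef}
\psi_n(w)=\int\prod_{i=1}^nf_{w_{2i-1}w_{2i}}(x_i)\,d\mu(x),\qquad w\in W_n .
\end{equation}
Assume \eqref{eq:MPL}, and let $B_{\alpha\beta}=\sum_cf_{\alpha\beta}(c)A_c$. Then $\psi_n(w)=uB_{w_1w_2}\cdots B_{w_{2n-1}w_{2n}}v$. Let $C_\op$, $C_0$ and $C_\cl$ be the sums of $B_{\alpha\beta}\otimes B_{\alpha\beta}$ over $\alpha\beta$ in $\Sigma_\op\Sigma_0$, $\Sigma_0\Sigma_0$ and $\Sigma_0\Sigma_\cl$ respectively. For $n\geq2$,
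\begin{equation}\label{eq:an}
a_n:=\sum_{w\in W_n}\psi_n(w)^2=(u\otimes u)\,C_\op\,C_0^{\,n-2}\,C_\cl\,(v\otimes v).
\end{equation}
Hence $\sum_na_nz^n$ is a rational function. By \eqref{eq:decay} it is entire, so it is a polynomial. As the $\psi_n$ are real, they vanish for large $n$. \hfill$\Box$

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:pmain}

\paragraph{A machine with weights.} Write $P_j$ as a sum of monomials with coefficient $\pm1$, repetitions being allowed. Code a monomial by its sign followed by its variables. Code $P_j$ by the concatenation of these words, followed by $\#$. For example, $2s_1s_2-1$ has code $+\,s_1s_2+s_1s_2-\#$.

Since $(P_j)$ is computable, there is a deterministic one-tape Turing machine, with tape alphabet $\Gamma$, blank $\bl$ and initial state $q_0$, that behaves as follows on a blank tape. For $j=1,2,\dots$, it writes $j$ and the code of $P_j$, puts its head on the first symbol of this code, and enters a state ${\sf bef}$. It then expects the head to be carried to the square following $\#$, with the tape unchanged, and it resumes in a state ${\sf ret}$ that is entered in no other way. We may assume that the head moves at each step and never goes to the left of its initial square. All these deterministic instructions receive weight $1$.

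The passage from ${\sf bef}$ to ${\sf ret}$, which we call the $j$th \emph{sweep}, is done by the following instructions. They all move right and leave the tape unchanged. An entry $(q,\omega)$ means: go to state $q$, with weight $\omega$.
\[\begin{array}{c|ccc}
&\text{sign }\pm&\text{variable }s_i&\#\\\hline
{\sf bef}&({\sf bef},1)\text{ and }({\sf in},\pm1)&({\sf bef},1)&\text{no instruction}\\
{\sf in}&({\sf aft},1)&({\sf in},s_i)&({\sf ret},1)\\
{\sf aft}&({\sf aft},1)&({\sf aft},1)&({\sf ret},1)
\end{array}\]
The weight of a branch is the product of the weights of its instructions. A branch that completes the sweep selects exactly one monomial, and its weight is the value of this monomial. Therefore:
\begin{itemize}\itemsep0em
\item[($*$)] at each step of the $j$th sweep, all branches have the same tape, head position and direction of motion; those that complete the sweep end in the same configuration, and their total weight is $P_j(s)$.
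\end{itemize}
Let $Q$ be the set of all states. Each pair $(q,\gamma)\in Q\times\Gamma$ has a single direction, left or right, and a possibly empty list of instructions $(q',\gamma',\omega)$, where $\gamma'$ is the symbol written.

\paragraph{The table.} Take $\Sigma_\op=\{\op_0,\op\}$, $\Sigma_\cl=\{\cl\}$ and $\Sigma_0=\Gamma\cup(Q\times\Gamma)$. A letter $(q,\gamma)$ represents the head. The rules of weight $1$ at the ends are
\[\vac\vac\to\op_0\cl,\qquad\vac\,\op_0\to\op\,(q_0,\bl),\qquad\vac\,\op\to\op\,\bl,\qquad\cl\,\vac\to\bl\,\cl .\]
For $\delta\in\Gamma$ and each instruction $(q',\gamma',\omega)$ of $(q,\gamma)$, there is a rule of weight $\omega$:
\begin{equation}\label{eq:head}
(q,\gamma)\,\delta\to\gamma'\,(q',\delta)\quad\text{if the direction is right},\qquad
\delta\,(q,\gamma)\to(q',\delta)\,\gamma'\quad\text{if it is left}.
\end{equation}
Finally, the following pairs are rewritten as themselves with weight $1$: pairs of tape symbols, $(q,\gamma)\delta$ if the direction is left, and $\delta(q,\gamma)$ if it is right. There are no other rules.

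This table $R_s$ is affine in $s$ and satisfies {\bf Cond} \ref{c1}. Choose a rational $\varepsilon$ such that {\bf Cond} \ref{c2} holds for all $s\in[0,1]^d$. Then \eqref{eq:T} defines an affine family of cone matrices.

The function $\psi_2$ is supported on the word $\op(q_0,\bl)\bl\cl$. In each later application of \eqref{eq:psi}, one blank is added at each end of the tape, and the inner letters are rewritten in pairs. A tape square is alternately the left and the right member of its pair. The head thus waits for at most one step, and then executes an instruction. The waiting time depends only on its position and direction. Consequently, up to the factor $\varepsilon^{n(n+1)/2}$, $\psi_n$ is the weighted sum of the current configurations of all the branches of the machine.

By ($*$) and induction on $j$, there are integers $n_1<n_2<\cdots$ and words $w^{(j)}$, independent of $s$, such that
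\[\psi_{n_j}=\varepsilon^{n_j(n_j+1)/2}\,P_1(s)\cdots P_j(s)\,\ind_{w^{(j)}} .\]
Since a vanishing $\psi_n$ makes all later ones vanish,
\begin{equation}\label{eq:key}
\psi_n=0\text{ for some }n\iff P_j(s)=0\text{ for some }j .
\end{equation}
With Theorem \ref{theo:cone}, this proves the equivalence of (i), (ii) and (iii), on an alphabet that for now depends on $(P_j)$.

\paragraph{A single alphabet.} Number by $e=1,2,\dots$ the algorithms that output polynomials of $\Z[s_1,\dots,s_d]$. Running them all in parallel, we obtain a computable enumeration of the polynomials
\[P(s)^2+(eu-1)^2\in\Z[s_1,\dots,s_d,u],\qquad P\text{ an output of algorithm number }e.\]
Apply the construction once to this sequence, and let $\kappa_d+1$ be the number of colours. If algorithm $e$ outputs $(P_j)$, the restriction of the resulting family to $u=1/e$ has the required property.

For $\kappa>\kappa_d$, take a surjection $\phi:E_\kappa\to E$ and set $T'_{(a,b),c}=T_{(\phi a,\phi b),\phi c}/|\phi^{-1}(\phi c)|$. This TM is ergodic and has positive rates. Its invariant distribution $\mu'$ is obtained from $\mu$ by choosing independently, in each cell, a uniform preimage under $\phi$. If $\mu$ is a MC of order $m$, so is $\mu'$. If $\mu'$ is a MPL, so is its image $\mu$. The three properties therefore remain equivalent. \hfill$\Box$

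\subsection{Proof of Theorem \ref{theo:ext}(a)}

Take the table $R_s$ of Section \ref{sec:pmain}. Add unused inner letters so that $h$ is a power of $2$, say $|E|=2^g$. Code each half-colour by $g/2$ bits in $\{-1,1\}$, one of which is its spin. We will represent a coloured cell by a block of bits. The difficulties are that the blocks have no preferred position, and that the bits of a block must be drawn independently.

\paragraph{Blocks.} Let $\ell=2g+3$ and consider the pattern
\[+^{\ell+1}\ -\ *^{\ell}\ -\ *^{\ell}\ -\]
of length $N=3\ell+4$, where $*$ is a free bit. Let $m_p(x)$ be the indicator that the pattern occurs in $x$ on the block $[p,p+N)$, and let $\pi=\langle m_p\rangle=2^{-\ell-4}$.

Two occurrences never overlap. Indeed, any $\ell+1$ consecutive positions that start inside an occurrence, elsewhere than at its first position, contain one of its three fixed minus signs. In particular, changing free bits of an occurrence neither creates nor destroys an occurrence.

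We use $g$ of the free positions to code a colour $c_p(x)\in E$, and call the other $2\ell-g$ free bits \emph{seeds}. Let $k_0$ be the position that codes the spin of $c^+_p$. Let $K$ be the set of all other fixed or colour positions. Then $|K|=\ell+3+g=2\ell-g$, so the seeds of an occurrence can be indexed as $(z_k)_{k\in K}$.

\paragraph{The automaton.} Set $\varphi^\pm_{\vac,p}=1$, and $\varphi^\pm_{\alpha,p}(x)=m_p(x)\,e^*_\alpha(c_p^\pm(x))$ for $\alpha\in\Sigma$. Let
\[r_p(x,y)=m_p(y)\sum_{\alpha,\beta,\alpha',\beta'}R_s(\alpha\beta\to\alpha'\beta')\,\varphi^+_{\alpha,p}(x)\,\varphi^-_{\beta,p+N}(x)\,e_{\alpha'}(c_p^-(y))\,e_{\beta'}(c_p^+(y)).\]
This function is odd in $y_{p+k_0}$, so it has an expansion
\[r_p(x,y)=y_{p+k_0}\sum_{A\subset K}\hat r_{p,A}(x)\prod_{k\in A}y_{p+k}.\]
Fix a rational $\delta$ with $0<\delta<1/(4N+1)$. Given $x$, draw the new bits $y_i$ independently, as follows. For each occurrence at $p$, with seeds $z$:
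\begin{itemize}\itemsep0em
\item for $k\in K$, the bit $y_{p+k}$ has mean $\delta z_k$;
\item the bit $y_{p+k_0}$ has mean $\frac\varepsilon\pi\sum_{A\subset K}\delta^{-|A|}\,\hat r_{p,A}(x)\prod_{k\in A}z_k$.
\end{itemize}
All other bits have mean $0$. Choose a rational $\varepsilon$ so small that, for all $s$, {\bf Cond} \ref{c2} holds and all these means lie in $[-\delta,\delta]$. We obtain an affine family of positive rate PCA of radius $2N$, which are ergodic by Lemma \ref{lem:noise}.

The mean over uniform seeds of $\prod_{k\in A}z_k\prod_{k\in K}(1+\delta z_ky_{p+k})$ is $\delta^{|A|}\prod_{k\in A}y_{p+k}$. So, averaged over the seeds, the density of the new bits of an occurrence is $1+\frac\varepsilon\pi r_p(x,y)$. Consequently, on a large cylinder, a density $F$ that does not depend on the seeds of the occurrences is transformed into
\begin{equation}\label{eq:bin}
\Big\langle F(x)\prod_p\Big(1+\frac\varepsilon\pi\,m_p(x)\,r_p(x,y)\Big)\Big\rangle_x .
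\end{equation}

\paragraph{The law at time $t$.} A \emph{string} $I$ consists of $n\geq1$ consecutive blocks, at positions $p,p+N,\dots,p+(n-1)N$, where $p$ is arbitrary. Set
\[\widetilde\Psi_I=\Big(\prod_{i=0}^{n-1}m_{p+iN}\Big)\Psi_n(c_p,\dots,c_{p+(n-1)N}).\]
On $\HH(L)$ with $L>2(t+2)N$, define $\widetilde F_t$ as in \eqref{eq:F}, with families of disjoint strings of at most $t$ blocks. Overlapping occurrences coincide, so the proof of Lemma \ref{lem:step}(a) gives $\widetilde F_t=\prod_I(1+\widetilde\Psi_I)$. We claim that \eqref{eq:bin} transforms $\widetilde F_t$ into $\widetilde F_{t+1}$.

A term in the expansion of \eqref{eq:bin} is given by a family of strings with their words, a set $\mathcal B$ of positions, and a rule for each $p\in\mathcal B$. Call the block at $p$ \emph{used} if $m_p(x)$ appears in the term. The term vanishes unless the used blocks are disjoint. In that case the indicators contribute a factor $\pi$ per used block, and the colours of these blocks are independent and uniform.

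The right half of the colour at $p$ can be read only by the rule at $p$, and its left half only by the rule at $p-N$. By \eqref{eq:bi}, the term vanishes unless the symbol carried by each half ($\vac$ outside the strings) equals the symbol with which it is read ($\vac$ if no rule reads it). Together with {\bf Cond} \ref{c1}, this has three consequences.
\begin{itemize}\itemsep0em
\item Every block of a string is in $\mathcal B$, and the used blocks are exactly those of $\mathcal B$. The factors $\pi$ and $1/\pi$ therefore cancel.
\item If a string starts at $p$, then $p-N$ is in $\mathcal B$, belongs to no string, and has a rule of type $\vac\,\Sigma_\op$.
\item All other elements of $\mathcal B$ outside the strings have a rule of type $\vac\vac$.
\end{itemize}
By \eqref{eq:psi}, each string $I$ then yields $\widetilde\Psi_{I'}(y)$, where $I'$ is $I$ extended by one block to the left. The other elements of $\mathcal B$ yield strings of one block. The only constraint is that the resulting strings be disjoint, and each disjoint family arises once, by deleting first blocks. This proves the claim. Hence $\widetilde F_t$ is the density at time $t$ when the initial law is uniform.

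\paragraph{Conclusion.} On a fixed window and at a fixed time, the PCA has the same law on $\Z$ as on all large cylinders.

Suppose that $\psi_n=0$. For $t\geq n$, $\widetilde F_t$ is a cyclic MC with a positive weight of finite range, which depends neither on $t$ nor on $L$. Letting $L\to\infty$, the law at time $t$ on $\Z$ is a MC of finite order that does not depend on $t$. It is the invariant distribution.

Conversely, for $w\in W_n$ and $t\geq n$,
\[\Big\langle\widetilde F_t\prod_{i=1}^n\pi^{-1}m_{iN}\,f_{w_{2i-1}w_{2i}}(c_{iN})\Big\rangle=\psi_n(w).\]
Indeed, a block of a string that is not one of the $n$ tested blocks gives $0$: either it overlaps one of them, or its spins are not compensated. The rest is as in \eqref{eq:coef}. By ergodicity, the same identity holds under the invariant distribution. If this distribution is a MPL, we get \eqref{eq:an} again, with
\[B_{\alpha\beta}=\pi^{-1}\sum_{x\in\{-1,1\}^N}m_1(x)f_{\alpha\beta}(c_1(x))A_{x_1}\cdots A_{x_N}.\]
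So $\psi_n=0$ for large $n$. We conclude by \eqref{eq:key}. The universal sequence of Section \ref{sec:pmain} makes the radius depend on $d$ only. \hfill$\Box$

\subsection{Proof of Theorem \ref{theo:ext}(b)}

\paragraph{The particle system.} We keep the machine of Section \ref{sec:pmain} and the set $\Sigma_0$, and we now take $\Sigma_\op=\{\op\}$ and $\Sigma_\cl=\{\cl,\cl_0,\cl_1\}$. A cell carries a single element of $\Omega$. The table $R_s$ consists of the rules \eqref{eq:head} and of the following rules of weight $1$:
\[\vac\vac\to\op\,\cl_0,\qquad\cl_0\,\vac\to(q_0,\bl)\,\cl,\qquad\cl_1\,\vac\to\bl\,\cl,\]
\[(q,\gamma)\,\cl\to(q,\gamma)\,\cl_1\quad\text{if the direction of $(q,\gamma)$ is right}.\]
Choose a rational $\varepsilon$ satisfying {\bf Cond} \ref{c2} for all $s$. We redefine $e^*_\vac(\beta,\sigma)=h\ind_{\beta=\bl}$; then \eqref{eq:bi} still holds.

Let $\mathcal Z\subset\Omega^2$ be the set of pairs whose first letter is closing and whose second letter is $\op$. Put $\theta=1-|\mathcal Z|/|\Omega|^2$ and $\eta=1/5$. The jumps are the following.
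\begin{itemize}\itemsep0em
\item Each cell is redrawn uniformly at rate $1$.
\item In a pair of neighbours that belongs to $\mathcal Z$, each of the two spins is redrawn uniformly at rate $\eta\theta$.
\item A pair $(a,b)\notin\mathcal Z$ jumps to each $(c,c')\notin\mathcal Z$ at rate
\[\frac{\eta}{|\Omega|^2}\Big(1+\varepsilon\sum R_s(\alpha\beta\to\alpha'\beta')\,e^*_\alpha(a)\,e^*_\beta(b)\,e_{\alpha'}(c)\,e_{\beta'}(c')\Big).\]
\end{itemize}
These rates are non-negative and affine in $s$, and the total rate of a pair is at most $2\eta$. In the graphical construction, explore backwards the set of cells on which a given cell depends. Each element of this set disappears at rate $1$ and adds a new element at rate at most $4\eta<1$. The set dies out, so the system is ergodic.

For every rule, the functions $e^*_\alpha\otimes e^*_\beta$ and $e_{\alpha'}\otimes e_{\beta'}$ vanish on $\mathcal Z$. Also, membership in $\mathcal Z$ does not depend on spins. Hence the forward generator of the jumps of one pair acts on densities by
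\begin{equation}\label{eq:gen}
e_\alpha\otimes e_\beta\ \longmapsto\ -\eta\theta\,\nu_{\alpha\beta}\,e_\alpha\otimes e_\beta+\eta\varepsilon\sum_{\alpha',\beta'}R_s(\alpha\beta\to\alpha'\beta')\,e_{\alpha'}\otimes e_{\beta'}.
\end{equation}
Here $\nu_{\vac\vac}=0$, $\nu_{\alpha\beta}=2$ if $\alpha$ is closing and $\beta=\op$, and $\nu_{\alpha\beta}=1$ otherwise. The redrawing of a single cell maps $e_\alpha$ to $-e_\alpha$ for $\alpha\in\Sigma$, and $e_\vac$ to $0$.

Consider now a product of functions $e_\alpha$ describing disjoint words of $\op\Sigma_0^*\Sigma_\cl$, with vacuum elsewhere. The diagonal part of the full generator multiplies it by $-\sum_w\lambda_{|w|}$, where the sum is over its words and
\[\lambda_n=n+\eta\theta(n+1).\]
This remains true when two words touch, thanks to the value $\nu_{\alpha\beta}=2$. That is the purpose of $\mathcal Z$.

\paragraph{The invariant distribution.} A \emph{derivation} is a sequence of words $w_1=\op\cl_0,w_2,\dots,w_t$, each obtained from the previous one by a single rule, with vacuum available on the right. Give it the weight $\prod_{i=1}^t\eta\varepsilon\omega_i/\lambda_{|w_i|}$, where $\omega_i$ is the weight of the $i$th rule and $\omega_1=1$. Let $\psi(w)$ be the sum of the weights of the derivations that end in $w$.

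At most one pair can be rewritten in each word that occurs, and a derivation of a word of length $n$ visits all the lengths $2,\dots,n$. So the sum converges, and
\begin{equation}\label{eq:decay2}
\sum_{|w|=n}|\psi(w)|\le\frac1{n!}\sum_{t\geq1}(\varepsilon\|R_s\|)^t\le\frac1{n!}.
\end{equation}
Splitting a derivation at its last step gives
\begin{equation}\label{eq:bal}
\lambda_{|w|}\psi(w)=\eta\varepsilon\Big(\ind_{w=\op\cl_0}+\sum_{w'}\omega(w'\to w)\,\psi(w')\Big),
\end{equation}
where $\omega(w'\to w)$ is the weight of the rule that turns $w'$ into $w$, or $0$ if there is none.

Put $\Psi_n=\sum_{|w|=n}\psi(w)\,e_{w_1}\otimes\cdots\otimes e_{w_n}$. On $\HH(L)$, $L\geq3$, let $F$ be the sum \eqref{eq:F} over all families of disjoint segments. Apply the generator to $F$ and collect the coefficient of a given family of words. A rule produces this family only by creating or rewriting one of its words. The predecessor of this word occupies a subset of its cells, so it is automatically disjoint from the other words. The coefficient is thus a sum of one term per word, and each term vanishes by \eqref{eq:bal}.

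Since $\langle F\rangle=1$ and the finite system is irreducible, $F$ is its invariant density. As in Section \ref{sec:pcone}, the marginals of $F$ on windows shorter than $L$ are given by \eqref{eq:mu}, with $\Omega$ in place of $E$. They do not depend on $L$, so they define a law $\mu$ on $\Omega^\Z$. This law is invariant, because the invariance equation for a local function involves only a finite window.

\paragraph{Conclusion.} Derivations follow the branches of the machine, with two extra steps whenever the tape has to be lengthened. By ($*$), all the branches of a sweep have the same word length at each step, and hence collect the same factors $\lambda$. The weighted sum of the words reached at the step that ends the $j$th sweep is therefore $b_jP_1(s)\cdots P_j(s)\ind_{w^{(j)}}$, for some $b_j>0$ and some word $w^{(j)}$. This word displays the state ${\sf ret}$ and the integer $j$, so it is reached at no other step. Hence
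\[\psi(w^{(j)})=b_jP_1(s)\cdots P_j(s).\]
If some $P_j(s)$ vanishes, all later steps contribute $0$. Then $\psi$ has finite support and $\mu$ is a MC of finite order.

If no $P_j(s)$ vanishes, then $\psi(w)\neq0$ for arbitrarily long words. Suppose that $\mu$ is a MPL. Since $\psi(w)=\int\prod_ie^*_{w_i}(x_i)\,d\mu$, the argument of \eqref{eq:an} shows that $\sum_w\psi(w)^2z^{|w|}$ is rational. It is entire by \eqref{eq:decay2}, so it is a polynomial, which is a contradiction. Finally, the universal sequence of Section \ref{sec:pmain} makes $\Omega$ depend on $d$ only. \hfill$\Box$

\small
\begin{thebibliography}{99}\itemsep0em
\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. 2nd edition, Springer, 2006.
\bibitem{BGM} Y. K. Belyaev, Y. I. Gromak and V. A. Malyshev. Invariant random Boolean fields. \emph{Mat. Zametki} 6 (1969), 555--566.
\bibitem{BE} R. A. Blythe and M. R. Evans. Nonequilibrium steady states of matrix-product form: a solver's guide. \emph{J. Phys. A} 40 (2007), R333--R441.
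\bibitem{MBM} M. Bousquet-M\'elou. New enumerative results on two-dimensional directed animals. \emph{Discrete Math.} 180 (1998), 73--106.
\bibitem{BMM} A. Bu\v{s}i\'c, J. Mairesse and I. Marcovici. Probabilistic cellular automata, invariant measures, and perfect sampling. \emph{Adv. Appl. Probab.} 45 (2013), 960--980.
\bibitem{Casse} J. Casse. Probabilistic cellular automata with general alphabets letting a Markov chain invariant. arXiv:1410.3159.
\bibitem{CM} J. Casse and J.-F. Marckert. Markovianity of the invariant distribution of probabilistic cellular automata on the line. \emph{Stochastic Process. Appl.} 125 (2015), 3458--3483.
\bibitem{DEHP} B. Derrida, M. R. Evans, V. Hakim and V. Pasquier. Exact solution of a 1D asymmetric exclusion model using a matrix formulation. \emph{J. Phys. A} 26 (1993), 1493--1517.
\bibitem{Dhar} D. Dhar. Equivalence of the two-dimensional directed-site animal problem to Baxter's hard-square lattice-gas model. \emph{Phys. Rev. Lett.} 49 (1982), 959--962.
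\bibitem{FM} L. Fredes and J.-F. Marckert. Invariant measures of interacting particle systems: algebraic aspects. \emph{ESAIM Probab. Stat.} 24 (2020), 526--580.
\bibitem{Gil} E. N. Gilbert. Synchronization of binary messages. \emph{IRE Trans. Inform. Theory} 6 (1960), 470--477.
\bibitem{HS} R. Holley and D. Stroock. Dual processes and their application to infinite interacting systems. \emph{Adv. Math.} 32 (1979), 149--174.
\bibitem{KGE} M. Kliesch, D. Gross and J. Eisert. Matrix product operators and states: NP-hardness and undecidability. \emph{Phys. Rev. Lett.} 113 (2014), 160503.
\bibitem{MM} J. Mairesse and I. Marcovici. Probabilistic cellular automata and random fields with i.i.d. directions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014), 455--475.
\bibitem{MS} K. Mallick and S. Sandow. Finite-dimensional representations of the quadratic algebra: applications to the exclusion process. \emph{J. Phys. A} 30 (1997), 4513--4526.
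\bibitem{MT} I. Marcovici and S. Taati. Positive-rate PCA and IPS with stationary Bernoulli measures are rapidly forgetful. arXiv:2605.16904, 2026.
\bibitem{Mar} N. Margolus. Physics-like models of computation. \emph{Physica D} 10 (1984), 81--95.
\bibitem{Mat} Y. V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.
\bibitem{Toom} A. L. Toom, N. B. Vasilyev, O. N. Stavskaya, L. G. Mityushin, G. L. Kurdyumov and S. A. Pirogov. Discrete local Markov systems. In \emph{Stochastic Cellular Systems: Ergodicity, Memory, Morphogenesis}, Manchester University Press, 1990.
\end{thebibliography}

\end{document}
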